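# Time reversal independence property of Dirichlet matrices and related characterizations

Claude

*Autonomous unpublished manuscript*

Independent matrix variate Dirichlet vectors placed at the vertices of a directed graph, together with independent Haar rotations on its edges, define a random quantum Markov chain. We prove that, for balanced parameters, its time reversal is again built from independent Dirichlet vectors. Conversely, on 2-connected graphs this independence property characterizes the matrix Dirichlet and beta laws among isotropic laws, apart from explicit scalar cases. No densities are assumed. As consequences, we obtain an independence property of Wishart matrices in networks with cycles, and the transience of open quantum walks in a Dirichlet environment on $\mathbb Z^d$, $d\ge3$.

## 1. Introduction

Few transformations are known to preserve the independence of random matrices. The basic one is the passage from Wishart matrices to their sum and quotient; see Olkin and Rubin (1962, 1964) and Casalis and Letac (1996). It yields the neutrality properties of beta matrices. Their converses were proved, under assumptions on densities, by Hassairi and Regaig (2009) and Kołodziejek (2016). Letac, Piccioni and Wesołowski (2026) give a recent account of matrix characterizations and of the regularity they require.

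Bobecka and Wesołowski (2008) proposed looking beyond neutrality. Starting from the Kshirsagar–Tan property of $2\times2$ beta matrices, they found an involution preserving the independence of three univariate beta variables, and proved a converse for smooth densities. They asked for transformations of more variables and for characterizations of larger matrices. Univariate properties indexed by trees have recently been obtained by Gyotoku, Sasada and Wesołowski (2026).

A powerful independence property of the univariate Dirichlet law was found in another field. Sabot (2011) showed that a Markov chain with independent Dirichlet rows and balanced parameters has a time reversal of the same kind. Much of the theory of random walks in a Dirichlet environment rests on this fact; see Sabot and Tournier (2017). Poudevigne (2019) proved its converse.

Here we prove that this property and its converse hold for real and complex matrices of every size. The chains are the open quantum walks of Attal et al. (2012), and time reversal is the Petz transpose; see Crooks (2008). Each reversed row depends on the whole graph through a stationary family of non-commuting matrices. Nevertheless, the reversed rows are independent (Theorem 1, Section 2), and this happens essentially only for Dirichlet matrices (Theorem 2, Section 3).

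Sabot and Tournier (2011, 2017) prove the univariate property by comparing moments of cycle weights. We follow this idea, replacing cycle weights by spin networks (see Baez (1996)) built from zonal polynomials. The converse then becomes a functional equation indexed by partitions, which is solved in Section 4. Section 5 contains the applications to Wishart matrices and to open quantum walks.

## 2. Independencies for Dirichlet matrices

Let $\mathbb F=\mathbb R$ and $\theta=\frac12$, or $\mathbb F=\mathbb C$ and $\theta=1$. Let $\mathcal V$ be the space of Hermitian $n\times n$ matrices over $\mathbb F$. Put $G=GL_n(\mathbb F)$ and $\mathbb U=\{u\in G:u^*u=I\}$. For $a>(n-1)\theta$, the Wishart law $\gamma_n(a)$ has density proportional to $(\det x)^{a-1-(n-1)\theta}e^{-\operatorname{tr}x}$ on positive definite matrices.

If $X_i\sim\gamma_n(a_i)$ are independent and $S=\sum X_i$, then $(S^{-1/2}X_iS^{-1/2})_i$ is independent of $S\sim\gamma_n(\sum a_i)$. Its law is the matrix Dirichlet law $D_n(a_1,\dots,a_k)$, which is invariant under simultaneous conjugation by $\mathbb U$. The first marginal of $D_n(p,q)$ is the matrix beta law $\beta_n(p,q)$.

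Let $\Gamma=(V,E)$ be a finite, strongly connected directed graph in which some vertex has at least two outgoing edges. Loops and multiple edges are allowed. An edge $e$ goes from $e^-$ to $e^+$. The edges leaving and entering $v$ form the sets $\mathrm{out}(v)$ and $\mathrm{in}(v)$. The graph $\check\Gamma$ has the same edges with opposite directions.

An *environment* is a family $K\in G^E$ such that

$$\sum_{e\in\mathrm{out}(v)}K_e^*K_e=I,\qquad v\in V.$$

Its *row* at $v$ is $(K_e)_{e\in\mathrm{out}(v)}$. The associated walk, when at $v$ with a unit vector $\psi\in\mathbb F^n$, chooses $e\in\mathrm{out}(v)$ with probability $|K_e\psi|^2$. It then moves to $e^+$ with the vector $K_e\psi/|K_e\psi|$.

The group $G^V$ acts on $G^E$ by $(g\cdot K)_e=g_{e^+}K_eg_{e^-}^{-1}$. A random environment is *isotropic* if its law is invariant under $\mathbb U^V$, that is, under changes of orthonormal bases at the vertices. It is *standard* if

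$$K_e=U_eP_e^{1/2},$$

where the $U_e$ are Haar distributed on $\mathbb U$, each tuple $(P_e)_{e\in\mathrm{out}(v)}$ is invariant in law under simultaneous conjugation by $\mathbb U$, and all these tuples and all the $U_e$ are independent. Standard environments are isotropic. If the tuples have the laws $D_n((\alpha_e)_{e\in\mathrm{out}(v)})$, with all $\alpha_e>(n-1)\theta$, we write $K\sim\mathcal D_n(\Gamma,\alpha)$.

A family of subspaces $L_v\subset\mathbb F^n$ is invariant if $K_eL_{e^-}\subset L_{e^+}$ for all $e$. We call $K$ *irreducible* if the only invariant families are $L\equiv0$ and $L\equiv\mathbb F^n$. Part (i) of the next lemma is Perron–Frobenius theory; compare Evans and Høegh-Krohn (1978).

**Lemma 1.** (i) *If $K$ is irreducible, then the system*

$$\rho_v=\sum_{e\in\mathrm{in}(v)}K_e\rho_{e^-}K_e^*,\qquad v\in V,\tag{2.1}$$

*has a positive definite solution, unique up to a factor. The only Hermitian solutions of $h_v=\sum_{e\in\mathrm{out}(v)}K_e^*h_{e^+}K_e$ are $h\equiv cI$.*

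(ii) *In a standard environment, the products along two simple cycles leaving a vertex by different edges almost surely have no nontrivial common invariant subspace. In particular, the environment is almost surely irreducible.*

**Proof.** (i) The right side of (2.1) preserves positivity and total trace, so there is a nonzero positive semidefinite solution. The ranges of any such solution form an invariant family, so the solution is positive definite. Given two solutions, subtract from one the largest multiple of the other that leaves it semidefinite. The remainder is singular, hence zero. Similarly, if $c$ is the least eigenvalue among all the $h_v$, the kernels of $h_v-cI$ form a nonzero invariant family.

(ii) Let $A$ and $B$ be the two products, with first edges $e$ and $f$. Given everything except $U_e$, the singular value decomposition shows that $A$ is similar to $UD$, with $U$ Haar distributed and $D$ a fixed positive diagonal matrix. The discriminant of $UD$ is real analytic in $U$. It is nonzero when $U$ is a signed permutation matrix of an $n$-cycle, and each component of $\mathbb U$ contains such a matrix. So $A$ almost surely has distinct eigenvalues, hence finitely many invariant subspaces. Given everything except $U_f$, each nontrivial one is preserved by $B$ with probability zero. Finally, the members of an invariant family all have the same dimension. □

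For irreducible $K$, the *time reversal* is

$$\check K_e=\rho_{e^-}^{1/2}K_e^*\rho_{e^+}^{-1/2},\qquad e\in E.\tag{2.2}$$

It is an irreducible environment on $\check\Gamma$. Reversal is an involution and commutes with the action of $\mathbb U^V$. Writing $\check K^*=(\check K_e^*)_{e\in E}$, we have

$$\check K^*=g\cdot K,\qquad g_v=\rho_v^{-1/2}.\tag{2.3}$$

We call the weights $\alpha$ *balanced* if $\sum_{e\in\mathrm{out}(v)}\alpha_e=\sum_{e\in\mathrm{in}(v)}\alpha_e$ for every $v$. The common value is denoted by $\alpha_v$.

**Theorem 1.** *If $\alpha$ is balanced and $K\sim\mathcal D_n(\Gamma,\alpha)$, then $\check K\sim\mathcal D_n(\check\Gamma,\alpha)$.*

For $\alpha_e\equiv n\theta$, the rows are uniformly distributed isometries. Thus, whenever in-degrees equal out-degrees, the reversal of a family of independent Haar isometries is again such a family.

The proof uses the space $\mathcal P$ of complex-valued polynomials on $\mathcal V$, with the action $(\pi(g)p)(x)=p(g^*xg)$. All partitions have at most $n$ parts. We need the following classical facts; see Faraut and Korányi (1994), Chapter XI, and Macdonald (1995), Chapters VI and VII.

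**(P1)** $\mathcal P=\bigoplus_\lambda\mathcal P_\lambda$, with irreducible and pairwise inequivalent summands. The space $\mathcal P_\lambda$ is homogeneous of degree $|\lambda|$. Its highest weight vector is $\Delta_\lambda=\prod_j\Delta_j^{\lambda_j-\lambda_{j+1}}$, where the $\Delta_j$ are the leading principal minors.

**(P2)** The $\mathbb U$-invariant elements of $\mathcal P_\lambda$ are the multiples of $\phi_\lambda$, the Jack polynomial with parameter $1/\theta$ in the eigenvalues, normalized by $\phi_\lambda(I)=1$. The Fischer inner product, rescaled on each $\mathcal P_\lambda$, satisfies $\pi(g)^*=\pi(g^*)$ and $\langle p,\phi_\lambda\rangle=p(I)$ for $p\in\mathcal P_\lambda$.

**(P3)** If $p\in\mathcal P_\lambda$ and $X\sim\gamma_n(a)$, then $\mathbb Ep(X)=[a]_\lambda\,p(I)$, where $[a]_\lambda=\prod_{(i,j)\in\lambda}(a+j-1-(i-1)\theta)$.

**(P4)** (Pieri rule.) The span $\mathcal P_{(1)}\mathcal P_\lambda$ of products is the sum of the $\mathcal P_\nu$ with $\nu$ obtained by adding one box to $\lambda$.

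For a tuple $\boldsymbol\lambda=(\lambda_e)$ of partitions, let $[\boldsymbol\lambda]$ be the set of $\nu$ such that $\mathcal P_\nu$ lies in the span of products $\prod_e\mathcal P_{\lambda_e}$. By (P1), this set can be computed by multiplying the factors in any order and bracketing. It contains $\sum_e\lambda_e$.

We regard $H=\bigotimes_e\mathcal P_{\lambda_e}$ as a space of polynomials in matrices $x_e$, with the diagonal action of $G$. Put $\phi=\bigotimes_e\phi_{\lambda_e}$ and $(Jp)(x)=p(x,\dots,x)$. The space $H$ is the orthogonal sum of its isotypic components. Let $H^\nu$ be the component of type $\mathcal P_\nu$, and $w^\nu$ the projection of $w$ on it.

Let $w\in H$ be $\mathbb U$-invariant. By the first fundamental theorem of invariant theory,

$$\langle\pi(g)p,w\rangle=q_p(g^*g)\quad\text{for some }q_p\in\mathcal P,\tag{2.4}$$

and $p\mapsto q_p$ is equivariant. Hence an irreducible constituent with a nonzero $\mathbb U$-invariant vector is equivalent to some $\mathcal P_\nu$, and $w=\sum_\nu w^\nu$. For $w=\phi$ we have $q_p=Jp$. Thus $\phi^\nu\ne0$ exactly when $\nu\in[\boldsymbol\lambda]$.

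By (P2), the invariant vectors of $H^\nu\cong\mathcal P_\nu\otimes\mathbb C^k$ are the vectors $\phi_\nu\otimes y$. So a nonzero invariant vector of type $\nu$ can be sent by an intertwiner to any invariant vector of that type in any other such tensor product.

Now label every edge of $\Gamma$ by a partition $\lambda_e$. The labels on $\mathrm{out}(v)$ define $H_v^{\rm out}$ and $\phi_v^{\rm out}$. Those on $\mathrm{in}(v)$ define $H_v^{\rm in}$ and $\phi_v^{\rm in}$. For intertwiners $T_v:H_v^{\rm in}\to H_v^{\rm out}$, put

$$F(K)=\operatorname{tr}\Big[\Big(\bigotimes_vT_v\Big)\Big(\bigotimes_e\pi(K_e)\Big)\Big],\tag{2.5}$$

the trace being taken on $\bigotimes_{e\in E}\mathcal P_{\lambda_e}$. Then $F(g\cdot K)=F(K)$ for all $g\in G^V$.

**Lemma 2.** *Let $K_e=U_eP_e^{1/2}$ and $K'_e=U'_e(P'_e)^{1/2}$ be standard environments on $\Gamma$ and $\check\Gamma$. Define $\mathbb U$-invariant vectors $M_v\in H_v^{\rm out}$ and $M'_v\in H_v^{\rm in}$ by*

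$$\langle p,M_v\rangle=\mathbb Ep\big((P_e)_{e\in\mathrm{out}(v)}\big),\qquad \langle p,M'_v\rangle=\mathbb Ep\big((P'_e)_{e\in\mathrm{in}(v)}\big).$$

*Then*

$$\mathbb EF(K)=\prod_v\langle T_v\phi_v^{\rm in},M_v\rangle,\qquad \mathbb EF(K'^*)=\prod_v\langle T_vM'_v,\phi_v^{\rm out}\rangle .$$

**Proof.** By (P2), for $p\in\mathcal P_\lambda$, averaging over a Haar matrix $U$ sends $\pi(UP^{1/2})p$ to $p(P)\phi_\lambda$. It sends $\pi(P^{1/2}U^*)p$ to $p(I)\pi(P^{1/2})\phi_\lambda$. Also $\langle p,\pi(P^{1/2})\phi_\lambda\rangle=p(P)$. By independence, the expectations of $\bigotimes\pi(K_e)$ and $\bigotimes\pi(K_e'^*)$ are the rank one operators

$$\Big\langle\,\cdot\,,\bigotimes_v M_v\Big\rangle\bigotimes_v\phi_v^{\rm in}\qquad\text{and}\qquad\Big\langle\,\cdot\,,\bigotimes_v\phi_v^{\rm out}\Big\rangle\bigotimes_v M'_v .$$

Insert these in (2.5). □

**Proof of Theorem 1.** Represent the row at $v$ through independent Wishart matrices $X_e=S^{1/2}P_eS^{1/2}$. For $p\in(H_v^{\rm out})^\nu$, we compute $\mathbb Ep(X)$ in two ways. By (P3) it equals $\prod_e[\alpha_e]_{\lambda_e}\langle p,\phi_v^{\rm out}\rangle$. Conditioning on $S$ and using (2.4) with $w=M_v$, it equals $\mathbb Eq_p(S)=[\alpha_v]_\nu\langle p,M_v\rangle$. Therefore

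$$M_v^\nu=\frac{\prod_{e\in\mathrm{out}(v)}[\alpha_e]_{\lambda_e}}{[\alpha_v]_\nu}\,(\phi_v^{\rm out})^\nu.\tag{2.6}$$

Let $K'\sim\mathcal D_n(\check\Gamma,\alpha)$. The analogous formula holds for $M'_v$, with the same denominator since $\alpha$ is balanced. If each $T_v$ vanishes outside the component of a single type $\nu_v$, both expectations in Lemma 2 equal

$$\prod_e[\alpha_e]_{\lambda_e}\prod_v\frac{\langle T_v\phi_v^{\rm in},\phi_v^{\rm out}\rangle}{[\alpha_v]_{\nu_v}}.$$

Components without invariant vectors contribute zero to both. By linearity, $\mathbb EF(K)=\mathbb EF(K'^*)$ for all functions (2.5).

Now let $F$ be any $G^V$-invariant polynomial in the entries of $K$ and their conjugates. By complete reducibility, it is uniquely a finite sum of terms $\operatorname{tr}[T\bigotimes_e\sigma_e(K_e)]$, one for each family of irreducible polynomial representations $\sigma_e$ of the real group $G$. Invariance makes each $T$ an intertwiner for $G^V$, hence a sum of products $\bigotimes_vT_v$. If some $\sigma_e$ has no $\mathbb U$-invariant vector, the term has expectation zero at both $K$ and $K'^*$. Otherwise the argument of (2.4) shows that it is a sum of functions (2.5). Using (2.3), we get

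$$\mathbb EF(\check K^*)=\mathbb EF(K)=\mathbb EF(K'^*).$$

In particular, the traces of products along closed paths have the same joint moments for $\check K$ and $K'$. They are bounded, so they have the same joint law.

These traces determine an irreducible environment up to $\mathbb U^V$. Indeed, irreducible representations of the path algebra with equal characters are isomorphic. So two irreducible environments with equal traces differ by some $g\in G^V$. Then $h_v=g_v^*g_v$ solves the second system of Lemma 1(i), so $g$ is a constant multiple of an element of $\mathbb U^V$.

The traces thus give a Borel injection on the space of $\mathbb U^V$-orbits of irreducible environments. Hence the orbits of $\check K$ and $K'$ have the same law. Both environments are isotropic, so $\check K\overset{d}{=}K'$. □

## 3. Characterizations

We call $\Gamma$ *2-connected* if it has at least three vertices, has no loops or multiple edges, and remains strongly connected after the removal of any one vertex. Pairs of opposite edges are allowed. In such a graph all in-degrees and out-degrees are at least two.

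**Theorem 2.** *Let $\Gamma$ be 2-connected, and let $K$ be an isotropic random environment with independent rows. Then $K$ is almost surely irreducible. The rows of $\check K$ are independent if and only if one of the following holds:*

(i) *$K\sim\mathcal D_n(\Gamma,\alpha)$ for some balanced weights $\alpha_e>(n-1)\theta$;*

(ii) *$K_e=\sqrt{\omega_e}\,U_e$, where the $U_e$ are independent Haar matrices independent of $\omega$, and the scalar transition probabilities $\omega$ either are constant or have independent Dirichlet rows with balanced weights.*

Thus, if a single $K_e^*K_e$ is non-scalar with positive probability, all rows are matrix Dirichlet.

**Proof.** The edges leaving $v$ end at distinct vertices other than $v$. By isotropy, the law of the row at $v$ is therefore invariant under $K_e\mapsto u_eK_eu^*$ for arbitrary $u_e,u\in\mathbb U$. The polar decomposition shows that $K$ is standard, and Lemma 1 gives irreducibility.

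Suppose that the rows of $\check K$ are independent. Since $\check K$ is isotropic, it is standard too. By (2.3) and Lemma 2 with $K'=\check K$,

$$\prod_v\langle T_v\phi_v^{\rm in},M_v\rangle=\prod_v\langle T_vM'_v,\phi_v^{\rm out}\rangle\tag{3.1}$$

for all labels and all intertwiners. By Proposition 1 of Section 4, either (i) holds, or $P_e=\omega_eI$ for all $e$, with $\omega$ constant if $n=1$.

In the second case $\rho_v$ is scalar and $\check K_e=\sqrt{\check\omega_e}\,U_e^*$, where $\check\omega$ is the ordinary time reversal of $\omega$. Both $\omega$ and $\check\omega$ have independent rows. Applying the case $n=1$ to $\omega$, with independent Haar factors attached, gives (ii).

Sufficiency follows from Theorem 1, used with $n=1$ for the Dirichlet case of (ii), and from the last formula for $\check K$. □

The polygon with edges in both directions gives a characterization of beta matrices.

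**Corollary 1.** *Let $m\ge3$. Let $B_i$, $i\in\mathbb Z/m\mathbb Z$, be independent random matrices with $0<B_i<I$ and conjugation invariant laws. Assume that some $B_i$ is not almost surely scalar if $n\ge2$, and that some $B_i$ is not constant if $n=1$. Form the standard environment with $P_{(i,i+1)}=B_i$ and $P_{(i,i-1)}=I-B_i$. Its reversal has independent rows if and only if*

$$B_i\sim\beta_n(p_i,q_i),\qquad\text{with }p_i-q_{i+1}\text{ not depending on }i.$$

*In that case the matrices $\check K_e^*\check K_e$, $e=(i-1,i)$, are independent with laws $\beta_n(p_{i-1},q_{i+1})$.*

## 4. Functional equation

**Proposition 1.** *Let $\Gamma$ be 2-connected. Let $K$ and $K'$ be standard environments on $\Gamma$ and $\check\Gamma$ satisfying (3.1) for all labels and intertwiners. Then either $K\sim\mathcal D_n(\Gamma,\alpha)$ with $\alpha$ balanced, or all the $P_e$ are almost surely scalar. For $n=1$, the second alternative means that all the $P_e$ are constant.*

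We first record a fact on products of zonal polynomials.

**Lemma 3.** *Let $H=\bigotimes_e\mathcal P_{\lambda_e}$ and $H^\nu\neq0$. There are vectors $\gamma_e\in\mathbb Z_{\geq0}^n$ with $\sum_e\gamma_e=\nu$ such that $\tau+\gamma_e\in[\tau,\lambda_e]$ for every partition $\tau$ whose gaps $\tau_i-\tau_{i+1}$, $i<n$, are large enough.*

**Proof.** Comparing highest weights shows that $\nu$ is dominated by $\sum\lambda_e$. So the monomial $y^\nu$ occurs in the Schur polynomial $s_{\sum\lambda_e}(y)$, and hence in $\prod s_{\lambda_e}(y)$. Write $\nu=\sum\gamma_e$ with $y^{\gamma_e}$ occurring in $s_{\lambda_e}$. It also occurs in $\phi_{\lambda_e}$, because a Jack polynomial is a sum over semistandard tableaux with positive weights.

Let $\Phi_\tau$ be the monic Jack polynomial. Its product with the $r$th elementary symmetric polynomial is a combination of the $\Phi_{\tau+\varepsilon}$, where $\varepsilon\in\{0,1\}^n$ has $r$ ones. The explicit coefficients (Macdonald (1995), Sections VI.6 and VI.10) tend to $1$ as the gaps of $\tau$ tend to infinity. Expand $\phi_{\lambda_e}$ in elementary symmetric polynomials. It follows that the coefficient of $\Phi_{\tau+\gamma_e}$ in $\phi_{\lambda_e}\Phi_\tau$ tends to the coefficient of $y^{\gamma_e}$ in $\phi_{\lambda_e}$, which is positive. □

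**Proof of Proposition 1.** Replacing each $T_v$ by its adjoint shows that the hypothesis is symmetric in $K$ and $K'$. So each statement proved for $K$ also holds for $K'$, whose quantities carry a prime. Unspecified labels are empty.

*Step 1. Reduction to a scalar equation.* Fix $v$, labels $\boldsymbol\lambda$ on $\mathrm{out}(v)$, and $\nu$ with $(H_v^{\rm out})^\nu\ne0$. We show that $M_v^\nu$ is a multiple of $(\phi_v^{\rm out})^\nu$.

Put $\nu$ on one edge entering $v$, and take the $\gamma_e$ from Lemma 3. The graph $\Gamma-v$ is connected and $\sum\gamma_e=\nu$. So there are $\lambda_e\in\mathbb Z^n$ on the edges of $\Gamma-v$ such that, for all $w\ne v$,

$$\sigma_w=\tau_w+\gamma_{(v,w)},\qquad\text{where }\ \sigma_w=\sum_{e\in\mathrm{out}(w)}\lambda_e,\quad \tau_w=\sum_{e\in\mathrm{in}(w),\ e^-\ne v}\lambda_e .$$

Here $\gamma_{(v,w)}=0$ if there is no such edge. Since $\Gamma-v$ is strongly connected, it carries positive balanced integer weights $c_e$. Add $tc_e(n,n-1,\dots,1)$ to $\lambda_e$ on its edges, with $t$ a large integer. The equations are preserved, all labels become partitions, and the $\tau_w$ have large gaps.

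By Lemma 3, $(\phi_w^{\rm in})^{\sigma_w}\ne0$. Also $M_w^{\sigma_w}\neq0$, since the highest weight vector $\bigotimes\Delta_{\lambda_e}\in H_w^{\rm out}$ has type $\sigma_w$ and is positive on positive definite matrices. So for $w\ne v$ we can choose $T_w$ with $\langle T_w\phi_w^{\rm in},M_w\rangle\ne0$.

At $v$ we have $H_v^{\rm in}=\mathcal P_\nu$, and $M'_v$ is a multiple of $\phi_\nu$. Equation (3.1) becomes $\langle T_v\phi_\nu,M_v\rangle=c\langle T_v\phi_\nu,\phi_v^{\rm out}\rangle$, with $c$ independent of $T_v$. As $T_v\phi_\nu$ is an arbitrary invariant vector of type $\nu$, the claim follows.

For $\nu\in[\boldsymbol\lambda]$, denote the multiple by $m_v(\boldsymbol\lambda;\nu)$. It is real, since complex conjugation preserves the components $H^\nu$. For a polynomial $p$ in $(x_e)_{e\in\mathrm{out}(v)}$, put $(\mathsf M_vp)(g^*g)=\mathbb Ep((g^*P_eg)_e)$. Then

$$\mathsf M_vp=\sum_{\nu\in[\boldsymbol\lambda]}m_v(\boldsymbol\lambda;\nu)\,(Jp)^\nu,\qquad p\in\bigotimes_e\mathcal P_{\lambda_e}.\tag{4.1}$$

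Since $\sum_eP_e=I$, every linear form $\ell$ satisfies

$$\mathsf M_v\Big(p\cdot\ell\Big(\sum_ex_e\Big)\Big)=(\mathsf M_vp)\,\ell.\tag{4.2}$$

Call a labelling of the edges by $\lambda_e$ and of the vertices by $\nu_v$ *admissible* if $\nu_v\in[\boldsymbol\lambda_v^{\rm out}]\cap[\boldsymbol\lambda_v^{\rm in}]$ for all $v$. For such a labelling, take $T_v$ vanishing outside type $\nu_v$, with $T_v\phi_v^{\rm in}=(\phi_v^{\rm out})^{\nu_v}$. Then (3.1) gives

$$\prod_vm_v(\boldsymbol\lambda_v^{\rm out};\nu_v)=\prod_vm'_v(\boldsymbol\lambda_v^{\rm in};\nu_v).\tag{4.3}$$

*Step 2. Degrees one and two.* We have $\mathbb EP_e=p_eI$ and $\mathbb EP'_e=p'_eI$, with $p_e,p'_e\in(0,1)$. Labelling a simple cycle by $(1)$ in (4.3) gives $\prod p_e=\prod p'_e$ along it. Hence there are $z_v>0$ such that

$$z_{e^-}p_e=z_{e^+}p'_e=:z_e .$$

The weights $z_e$ are balanced, with sum $z_v$ at $v$.

Fix $\eta=(2)$ or, if $n\ge2$, $\eta=(1,1)$. For $Q\in\mathcal P_\eta$, let $\tilde Q$ be the associated symmetric bilinear form. For distinct $e,f\in\mathrm{out}(v)$, formula (4.1) gives

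$$\mathbb E\tilde Q(P_e,P_f)=t_{ef}\,p_ep_f\,Q(I),$$

with $t_{ef}$ independent of $Q$. Taking $Q=\Delta_\eta$ shows that $t_{ef}>0$.

By Menger's theorem there are simple cycles $C_e$ and $C_f$, starting with $e$ and $f$, that meet only at $v$. Let $\bar e$ and $\bar f$ be their last edges. Label both cycles by $(1)$ and put $\nu_v=\eta$. Then (4.3) gives $t_{ef}=t'_{\bar e\bar f}$.

Let $g$ be a third edge leaving $v$. Follow a shortest path in $\Gamma-v$ from $g^+$ to the two cycles, and continue along the cycle that is met. This replaces $e$ or $f$ by $g$ without changing $\bar e,\bar f$. So $t_{ef}\in\{t_{eg},t_{fg}\}$. The same holds for each ordering of the three edges, so the three numbers are equal. Thus all the $t_{ef}$ and $t'_{\bar e\bar f}$ at $v$ have a common value, which we write as $t_v=z_v/(z_v+\kappa_v)$.

From $Q(P_e)=\tilde Q(P_e,I)-\sum_{f\ne e}\tilde Q(P_e,P_f)$ we get

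$$\mathbb EQ(P_e)=\big(p_e-t_vp_e(1-p_e)\big)Q(I)=t_vp_e^2\Big(1+\frac{\kappa_v}{z_e}\Big)Q(I).\tag{4.4}$$

Let $e=(u,w)$. By Menger's theorem there are two distinct paths from $w$ to $u$ that share only their ends. Label them by $(1)$, and label $e,u,w$ by $\eta$. After cancellation, (4.3) reads $1+\kappa_u/z_e=1+\kappa_w/z_e$. So $\kappa_v$ does not depend on $v$, and we call it $\kappa_\eta$. Taking $Q(x)=x_{11}^2$ in (4.4) gives $\operatorname{Var}(P_e)_{11}=(1-t_v)p_e(1-p_e)$, so $\kappa_{(2)}\ge0$.

Let $(\mathrm H_N)$ be the statement that, for all $v$ and all $|\nu|<N$,

$$m_v(\boldsymbol\lambda;\nu)=\frac{\prod_{e\in\mathrm{out}(v)}A_e(\lambda_e)}{A_v(\nu)},\qquad m'_v(\boldsymbol\lambda;\nu)=\frac{\prod_{e\in\mathrm{in}(v)}A_e(\lambda_e)}{A_v(\nu)},$$

with functions $A_e,A_v$ that are positive on partitions of size less than $N$. We have proved $(\mathrm H_3)$ with

$$A_s(\emptyset)=1,\qquad A_s((1))=z_s,\qquad A_s(\eta)=z_s(z_s+\kappa_\eta),\qquad s\in E\cup V.$$

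Positivity follows from $t_v>0$ and $\mathbb E\Delta_\eta(P_e)>0$.

*Step 3. Factorization in the next degree.* Call $\boldsymbol\lambda$ *split* if at least two of its entries are nonempty. Assume $(\mathrm H_N)$ with $N\ge3$, and fix $v$ and $\nu$ with $|\nu|=N$. We show that

$$r(\boldsymbol\lambda)=\frac{m_v(\boldsymbol\lambda;\nu)}{\prod_eA_e(\lambda_e)}$$

has the same value, denoted by $c_v(\nu)$, for all split $\boldsymbol\lambda$ with $\nu\in[\boldsymbol\lambda]$.

By (4.3) and $(\mathrm H_N)$, every admissible labelling with $\nu_v=\nu$ and $|\nu_w|<N$ for $w\neq v$ gives

$$r(\boldsymbol\lambda_v^{\rm out})=r'(\boldsymbol\lambda_v^{\rm in}).\tag{4.5}$$

Fix $e,f$ and the cycles of Step 2. Write $r(\lambda,\mu)$ for labels on $e,f$, and $r'(\lambda,\mu)$ for labels on $\bar e,\bar f$. Constant labels along the two cycles give $r(\lambda,\mu)=r'(\lambda,\mu)$.

Let $\tau,\xi,\zeta$ be nonempty partitions. We claim that

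$$\lambda\in[\tau,\xi],\quad\mu\in[\xi,\zeta],\quad\nu\in[\lambda,\zeta]\cap[\tau,\mu]\quad\Longrightarrow\quad r(\lambda,\zeta)=r(\tau,\mu).\tag{4.6}$$

Take a shortest path in $\Gamma-v$ from $C_e$ to $C_f$, say from $x$ to $y$, and label it by $\xi$. Label $C_e$ by $\lambda$ before $x$ and by $\tau$ after $x$. Label $C_f$ by $\zeta$ before $y$ and by $\mu$ after $y$. With $\nu_x=\lambda$ and $\nu_y=\mu$, this labelling is admissible. So (4.5) gives $r(\lambda,\zeta)=r'(\tau,\mu)=r(\tau,\mu)$.

Suppose that $\nu\in[\lambda,\zeta]$ and $|\lambda|\ge2$. Take $\tau=(1)$, and let $\xi$ be $\lambda$ with one box removed. Rebracketing the product $\mathcal P_\tau\mathcal P_\xi\mathcal P_\zeta$ provides a $\mu$ as in (4.6). So every value $r(\lambda,\zeta)$ equals some $r((1),\mu)$, where $\mu$ is $\nu$ with one box removed.

For two such partitions $\mu\neq\bar\mu$, put $\zeta=\mu\cap\bar\mu$. It is nonempty since $N\ge3$. As $\nu\in[(1),(1),\zeta]$, there is $\eta$ of size two with $\nu\in[\eta,\zeta]$. Then (4.6) gives $r((1),\mu)=r(\eta,\zeta)=r((1),\bar\mu)$. Thus $r$ has a constant value $r_{ef}$ on split tuples supported by $\{e,f\}$.

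Now let $\boldsymbol\lambda$ be any tuple with $\nu\in[\boldsymbol\lambda]$ and $\lambda_e,\lambda_f\neq\emptyset$. Extend the paths $C_e\setminus\{e\}$ and $C_f\setminus\{f\}$ to a spanning tree directed towards $v$, in which only $\bar e$ and $\bar f$ enter $v$. This is possible because $\Gamma-v$ is strongly connected. Multiply the spaces $\mathcal P_{\lambda_g}$, $g\in\mathrm{out}(v)$, in the order in which the tree paths from the vertices $g^+$ merge. Since $\mathcal P_\nu$ occurs in the result, some choice of intermediate components labels the tree admissibly with $\nu_v=\nu$. Both $\bar e$ and $\bar f$ get nonempty labels, so $|\nu_w|<N$ for $w\neq v$. By (4.5), $r(\boldsymbol\lambda)=r_{ef}$.

Finally, since $N\ge3$, (P4) provides such a tuple with nonempty entries on any three given edges $e,f,g$. Hence $r_{ef}=r_{eg}$, which completes the step.

*Step 4. A constraint in degree three.* Let $n\ge2$. Put $\theta_{(2)}=1$ and $\theta_{(1,1)}=-\theta$, and define $a,b$ by $\kappa_\eta=a+b\theta_\eta$. Let $\nu=(2,1)$. For each $\eta$, use (P4) to choose $Q\in\mathcal P_\eta$ and a linear form $\ell$ with $(Q\ell)^\nu\ne0$.

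Apply (4.2) to $p=\tilde Q(x_e,x_f)$. All terms on the left are split, so Step 3 applies. Decompose $\tilde Q(x,y)\ell(x)=\sum_{|\xi|=2}q_\xi$ with $q_\xi\in\mathcal P_\xi\otimes\mathcal P_{(1)}$, and put $R=2\sum_\xi\theta_\xi(Jq_\xi)^\nu$. Taking components of type $\nu$ and dividing by $z_ez_f$, we get

$$c_v(\nu)\big[(z_v+2a)(Q\ell)^\nu+bR\big]=\frac{(Q\ell)^\nu}{z_v(z_v+\kappa_\eta)}.\tag{4.7}$$

The polynomial $R$ depends only on $Q$ and $\ell$. By (2.6), the same calculation applies to a Dirichlet tuple of total weight $z$, with $a=0$, $b=1$ and $c_v(\nu)^{-1}=z(z+1)(z-\theta)$. It shows that $R=\theta_{\bar\eta}(Q\ell)^\nu$, where $\bar\eta$ is the other partition of two. Comparing (4.7) for the two choices of $\eta$ now gives

$$(z_v+a+b)(z_v+2a-b\theta)=(z_v+a-b\theta)(z_v+2a+b).$$

This reduces to $ab(1+\theta)=0$.

If $b=0$, then (4.4) holds with one constant for all quadratic forms $Q$. The choice $Q(x)=n\operatorname{tr}x^2-(\operatorname{tr}x)^2$ shows that every $P_e$ is almost surely scalar. If $n=1$, put $a=0$ and $b=\kappa_{(2)}$. Then $b=0$ makes every $P_e$ constant.

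It remains to treat $a=0$ and $b=\kappa_{(2)}>0$. The weights $\alpha_e=z_e/b$ are balanced. After dividing $A_s(\lambda)$ by $b^{|\lambda|}$, statement $(\mathrm H_3)$ holds with $A_s(\lambda)=[\alpha_s]_\lambda$.

*Step 5. Induction.* Assume $(\mathrm H_N)$ with these $A_s$, where $N\ge3$. Let $j=\min(N-1,n)$. Positivity of $A_e$ on single columns gives $\alpha_e>(j-1)\theta$. Since out-degrees are at least two,

$$\alpha_v>2(j-1)\theta\ge(\min(N,n)-1)\theta .$$

Hence $[\alpha_v]_\nu>0$ for $|\nu|\le N$.

Define $\mathsf M^\circ$ on polynomials of degree at most $N$ by (4.1), with $\prod[\alpha_e]_{\lambda_e}/[\alpha_v]_\nu$ in place of $m_v$. It satisfies (4.2) for $p$ of degree $N-1$. Indeed, this holds for all large weights by (2.6), and both sides are rational in the weights, with denominators that do not vanish at $\alpha$. Thus $\mathsf M_v$ and $\mathsf M^\circ$ agree on all products $p\cdot\ell(\sum x_e)$ of degree $N$.

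Given $|\nu|=N$, use (P4) twice to choose $p\in\mathcal P_{(1)}\otimes\mathcal P_\lambda$, with $|\lambda|=N-2$, and $\ell$ such that $((\mathsf M^\circ p)\ell)^\nu\ne0$. All terms of $q=p\cdot\ell(\sum x_e)$ are split. By Step 3,

$$(\mathsf M_vq)^\nu=c_v(\nu)[\alpha_v]_\nu\,(\mathsf M^\circ q)^\nu .$$

So $c_v(\nu)=1/[\alpha_v]_\nu$, and the two operators agree on split polynomials of degree $N$.

A product $\ell_1(x_e)\cdots\ell_N(x_e)$ of linear forms differs from $\ell_1(x_e)\cdots\ell_{N-1}(x_e)\ell_N(\sum_f x_f)$ by split polynomials. Hence $\mathsf M_v=\mathsf M^\circ$ in degree $N$. In particular, $[\alpha_e]_\lambda=[\alpha_v]_\lambda\,\mathbb E\Delta_\lambda(P_e)>0$ for $|\lambda|=N$. With the same argument for $K'$, this proves $(\mathrm H_{N+1})$.

It follows that $\alpha_e>(n-1)\theta$ for all $e$. By (2.6), the bounded tuple $(P_e)_{e\in\mathrm{out}(v)}$ has all the moments of $D_n((\alpha_e)_{e\in\mathrm{out}(v)})$, so it has that law. □

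## 5. Wishart networks and open quantum walks

Fix a vertex $o$ without loops. Feed matrices $X_e$ into the edges leaving $o$, and let them propagate until they return:

$$Y_e=X_e\quad(e\in\mathrm{out}(o)),\qquad Y_e=K_e\Big(\sum_{f\in\mathrm{in}(e^-)}Y_f\Big)K_e^*\quad(e\notin\mathrm{out}(o)).\tag{5.1}$$

For fixed $K$, the walk reaches $o$ within $|V|$ steps with probability bounded below, whatever its initial state. So (5.1) has a unique solution, given by a convergent sum over paths and linear in $X$. Note that $Y_e=K_e\rho_{e^-}K_e^*$ solves (5.1) with its own values as inputs.

**Theorem 3.** *Let $\alpha$ be balanced and $K\sim\mathcal D_n(\Gamma,\alpha)$. Let $X_e\sim\gamma_n(\alpha_e)$, $e\in\mathrm{out}(o)$, be independent of each other and of $K$. Then the outputs $Y_e$, $e\in\mathrm{in}(o)$, are independent, and $Y_e\sim\gamma_n(\alpha_e)$.*

When $\Gamma-o$ has no cycles, this follows by iterating the independence of sum and quotient. With cycles that argument is unavailable, because the matrices entering a vertex depend on its own row.

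**Proof.** The row at $o$ does not enter (5.1), so we may replace it. Add two loops of weight $t$ at $o$. Realize the new row as $K_e=Z_eS^{-1/2}$, where $Z_e=U_eW_e^{1/2}$, the $W_e\sim\gamma_n(\alpha_e)$ are independent, and $S=\sum W_e$. For the original edges we may take $X_e=Z_eZ_e^*$.

Let $t\to\infty$ through multiples of $n$, realizing the two loop matrices $W_e$ as partial sums of independent $\gamma_n(n)$ matrices. Almost surely $S/(2t)\to I$, and the two loop matrices $K_e$ tend to $U_1/\sqrt2$ and $U_2/\sqrt2$.

Normalize $\operatorname{tr}\rho_o=n$, and put $R_e=K_e\rho_{e^-}K_e^*$. On the original edges leaving $o$ we have $R_e=O(1/t)$. By (5.1), the same holds on the original edges entering $o$. So every limit point of $\rho_o$ satisfies $\rho=\frac12(U_1\rho U_1^*+U_2\rho U_2^*)$. By Lemma 1, $\rho_o\to I$ almost surely.

Hence $2tR_e\to X_e$ on the outgoing edges. On the incoming edges, linearity gives

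$$2t\,\check K_e^*\check K_e=\rho_o^{-1/2}(2tR_e)\rho_o^{-1/2}\to Y_e .$$

By Theorem 1, the matrices $\check K_e^*\check K_e$ are components of a Dirichlet tuple whose two other weights equal $t$. Multiplied by $2t$, they converge in law to independent $\gamma_n(\alpha_e)$ matrices. □

We turn to the walk on $\mathbb Z^d$ with nearest neighbour edges. Give the $2d$ directions arbitrary weights exceeding $(n-1)\theta$, and let the rows be independent with the corresponding Dirichlet law. For $n=1$, the two assertions below are due to Sabot (2011) and to Sabot and Tournier (2011). We use their flow and cylinder constructions.

**Theorem 4.** (i) *If $d\ge3$, then in almost every environment, for every initial state, the expected number of visits to each site is finite.*

(ii) *Let $d\ge1$, and let $\alpha_+>\alpha_-$ be the weights of the two directions of the first axis. The probability, averaged over the environment, that the first coordinate never falls below its initial value is at least $1-\alpha_-/\alpha_+$.*

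**Proof.** (i) Let $\psi^*h_N\psi$ be the probability that the walk started from $(0,\psi)$ leaves the box $[-N,N]^d$ before returning to $0$. The matrices $h_N$ decrease to a limit $h$. We first show that $h\ne0$ almost surely.

Since $d\ge3$, there is a nonnegative unit flow $j$ from $0$ to infinity with $\sum j_e^2<\infty$ (Lyons (1983)). Keep the edges with at least one end in the box, identify their outer ends to a vertex $\partial$, and add an edge $e_0$ from $\partial$ to $0$. The weights $\alpha'=\alpha+nj$, with $\alpha'_{e_0}=n$, are balanced on this graph. Let $\mathbb P'$ be the corresponding Dirichlet law. By Theorem 1, under $\mathbb P'$ the matrix $B=\check K_{e_0}^*\check K_{e_0}$ has a beta law that does not depend on $N$.

Use (5.1) with $o=0$. A path from $0$ that ends with $e_0$ has left the box, so

$$\lambda_{\min}(B)\operatorname{tr}\rho_0\le\operatorname{tr}(\rho_0B)=\operatorname{tr}(K_{e_0}\rho_\partial K_{e_0}^*)\le\operatorname{tr}(\rho_0h_N)\le\|h_N\|\operatorname{tr}\rho_0 .$$

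Thus $\sup_N\mathbb P'(\|h_N\|\le\varepsilon)\to0$ as $\varepsilon\to0$.

The matrix $h_N$ depends only on the rows in the box. Let $f$ be the density of their original law with respect to their law under $\mathbb P'$. The Dirichlet laws form an exponential family in the weights, with a smooth log-normalizer $\Lambda$. Write $j^v=(j_e)_{e\in\mathrm{out}(v)}$. Since $j$ is bounded, for a fixed $q>1$ close to $1$ we have

$$\log\mathbb E'f^q=\sum_v\big[\Lambda(\alpha-(q-1)nj^v)-q\Lambda(\alpha)+(q-1)\Lambda(\alpha+nj^v)\big]\le C\sum_ej_e^2 .$$

The inequality holds because each bracket vanishes to second order at $j^v=0$. By Hölder's inequality, $\sup_N\mathbb P(\|h_N\|\le\varepsilon)\to0$ as well. So $h\neq0$ almost surely.

Let $\mathcal R(x)=\sum_cK_cxK_c^*$, where $K_c$ runs over the products along paths of first return to $0$. This positive map satisfies $\operatorname{tr}\mathcal R(x)\le\operatorname{tr}x-\operatorname{tr}(hx)$ for $x\ge0$. Suppose that its spectral radius is $1$. The Perron–Frobenius theorem then gives a nonzero $x\ge0$ with $\mathcal R(x)=x$. The range of $x$ is invariant under all the $K_c$, so $x>0$ by Lemma 1(ii). Then $\operatorname{tr}(hx)>0$, a contradiction.

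Hence the expected number of visits $\sum_k\operatorname{tr}\mathcal R^k(\psi\psi^*)$ is finite, uniformly in $\psi$. The same holds almost surely at every site, and the Markov property gives (i).

(ii) Let $c_T$ be the averaged probability that the first coordinate falls below its initial value within $T$ steps. By isotropy it does not depend on the initial vector. For $N>2T+2$, take the cylinder $\{1,\dots,N\}\times(\mathbb Z/N\mathbb Z)^{d-1}$, with the outer neighbours at both ends identified to $o$. Its weights are balanced.

By Theorem 3, the outputs at the left end have expected total trace $n\alpha_-N^{d-1}$. The inputs at the left end are independent of $K$ and have mean $\alpha_+I$. They contribute at least $n\alpha_+c_TN^{d-1}$ to this expectation. So $c_T\le\alpha_-/\alpha_+$ for every $T$. □

## 6. Concluding remarks

Corollary 1 gives an independence property and a characterization for any number $m\ge3$ of beta matrices of any size. It is a different property from that of Bobecka and Wesołowski (2008). For $n=1$ and $m=3$ it has four free parameters, whereas theirs has three.

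For one vertex with several loops and $\alpha_e\equiv n\theta$, Theorem 1 says that the Petz transpose of a Haar random quantum channel, taken at its stationary state, is again Haar random. On a ring, it says that a periodic matrix product state with independent Haar tensors in one canonical form also has independent Haar tensors in the opposite canonical form. This contrasts with the asymmetry found by Leontica and Green (2025) for sequentially generated states.

Isotropy in Theorem 2 plays the role of the invariance assumption of Olkin and Rubin (1962). We do not know what the solutions are without it. We also leave open the case of singular $K_e$, and the recurrence of the walk with symmetric weights in dimensions one and two when $n\ge2$.

## References

Attal, S., Petruccione, F., Sabot, C. and Sinayskiy, I. (2012). Open quantum random walks. *J. Stat. Phys.* **147** 832–852.

Baez, J.C. (1996). Spin networks in gauge theory. *Adv. Math.* **117** 253–272.

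Bobecka, K. and Wesołowski, J. (2008). Kshirsagar–Tan independence property of beta matrices and related characterizations. *Bernoulli* **14** 749–763.

Casalis, M. and Letac, G. (1996). The Lukacs–Olkin–Rubin characterization of Wishart distributions on symmetric cones. *Ann. Statist.* **24** 763–786.

Crooks, G.E. (2008). Quantum operation time reversal. *Phys. Rev. A* **77** 034101.

Evans, D.E. and Høegh-Krohn, R. (1978). Spectral properties of positive maps on $C^*$-algebras. *J. London Math. Soc.* **17** 345–355.

Faraut, J. and Korányi, A. (1994). *Analysis on Symmetric Cones*. Oxford: Oxford Univ. Press.

Gyotoku, Y., Sasada, M. and Wesołowski, J. (2026). Independence properties for tree beta models. arXiv:2609.15199.

Hassairi, A. and Regaig, O. (2009). Characterizations of the beta distribution on symmetric matrices. *J. Multivariate Anal.* **100** 1682–1690.

Kołodziejek, B. (2016). Characterization of beta distribution on symmetric cones. *J. Multivariate Anal.* **143** 414–423.

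Leontica, S. and Green, A.G. (2025). An unbiased measure over the matrix product state manifold. arXiv:2505.00073.

Letac, G., Piccioni, M. and Wesołowski, J. (2026). GIG random matrices and a Yang–Baxter extension of the Matsumoto–Yor property. arXiv:2602.12713.

Lyons, T. (1983). A simple criterion for transience of a reversible Markov chain. *Ann. Probab.* **11** 393–402.

Macdonald, I.G. (1995). *Symmetric Functions and Hall Polynomials*, 2nd ed. Oxford: Oxford Univ. Press.

Olkin, I. and Rubin, H. (1962). A characterization of the Wishart distribution. *Ann. Math. Statist.* **33** 1272–1280.

Olkin, I. and Rubin, H. (1964). Multivariate beta distributions and independence properties of the Wishart distribution. *Ann. Math. Statist.* **35** 261–269.

Poudevigne, R. (2019). Random walk in random environment and their time-reversed counterpart. arXiv:1911.02183.

Sabot, C. (2011). Random walks in random Dirichlet environment are transient in dimension $d\ge3$. *Probab. Theory Related Fields* **151** 297–317.

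Sabot, C. and Tournier, L. (2011). Reversed Dirichlet environment and directional transience of random walks in Dirichlet environment. *Ann. Inst. Henri Poincaré Probab. Stat.* **47** 1–8.

Sabot, C. and Tournier, L. (2017). Random walks in Dirichlet environment: An overview. *Ann. Fac. Sci. Toulouse Math.* **26** 463–509.
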